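\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\G}{\mathscr G}
\newcommand{\K}{\mathcal K}
\newcommand{\Bis}{\operatorname{Bis}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\dom}{\boldsymbol d}
\newcommand{\ran}{\boldsymbol r}
\newcommand{\modu}{\mathrm{mod}\text{-}}
\newcommand{\skel}[1]{^{(#1)}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\title[Modules as quotients of free sheaves]{Modules over \'etale groupoid algebras as quotients of free sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{\'etale groupoids, Steinberg algebras, sheaves, disintegration}
\subjclass[2020]{16S99, 22A22, 18F20}

\begin{document}

\begin{abstract}
Steinberg showed that taking compactly supported sections identifies the sheaves of $\Bbbk$-modules over an ample groupoid $\G$, Hausdorff or not, with the unitary modules over its algebra $\Bbbk\G$. We give a short proof which bypasses the construction of the sheaf of germs of a module. A single patching lemma shows both that free modules are modules of sections and that this property passes to quotients. Steinberg's inverse functor and his two natural isomorphisms are then obtained by transport of structure.
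\end{abstract}

\maketitle

\section{Introduction}
The algebra $\Bbbk\G$ of an ample groupoid $\G$ over a commutative ring $\Bbbk$ was introduced in~\cite{St10} and~\cite{CFST}, and provides a common setting for the algebras of groups, inverse semigroups and directed graphs. A basic tool in its representation theory is the theorem of Steinberg~\cite{St14} that the functor $\Gamma_c$ of compactly supported sections is an equivalence from $\G$-sheaves of $\Bbbk$-modules to unitary $\Bbbk\G$-modules. When $\G$ is just a space, results of this kind go back to Pierce~\cite{Pierce} and to Bernstein and Zelevinsky~\cite{BZ}.

The proof in~\cite{St14} builds an inverse functor $\Sh$ by hand. The germs of the elements of a module are given a topology and an action of $\G$; the action is shown not to depend on choices; the operations, the action and the induced maps are each shown to be continuous; and then the two composites of $\Sh$ and $\Gamma_c$ are analysed in turn, one of them with the help of Stone duality. Sheaves of germs also underlie the extensions of the theorem to graded modules~\cite{CHR} and to coefficients in a sheaf of rings~\cite{GS}; for sheaves of sets, see~\cite{Tesolin}. By a different route, Henry~\cite[Theorem~4.14]{Henry} obtained an equivalence of the same type for a class of ringed toposes, after developing a theory of compact supports over the objects of a topos.

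In this paper we prove the equivalence without first constructing an inverse. That $\Gamma_c$ is fully faithful is seen by evaluating sections at points. To see that it is essentially surjective, we use that every unitary module is a quotient of a direct sum of copies of $\Bbbk\G$, together with one lemma: \emph{membership in a submodule of $\Gamma_c(E)$ can be tested point by point}. The lemma shows that a direct sum of copies of $\Bbbk\G$ is the module of sections of a free sheaf, and that a quotient of a module of sections is the module of sections of a quotient sheaf. Free sheaves and quotient sheaves are textbook constructions over any space, and a single formula shows that $\G$ acts continuously on both. Once every module is known to consist of sections, a germ is just the value of a section, and the properties of $\Sh$ listed above need no separate proofs. We thus recover the full statement of~\cite{St14}, natural isomorphisms included. Neither topos theory nor the special case of a space is assumed.

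The ingredients have precedents. Lemmas~\ref{l:eval} and~\ref{l:patch} isolate the extension by zero and partition arguments which are traditional for totally disconnected spaces, and which occur inside the proof in~\cite{St14}. That the regular module corresponds to a free sheaf is a feature of Henry's equivalence, the earlier work closest in spirit to ours; it is also implicit in the summation along fibers used by Crainic and Moerdijk~\cite{CM}. Reaching all modules from the free ones is a familiar device of Morita theory (cf.~\cite{Freyd}). Our contribution is the observation that the patching lemma alone carries out this plan, with no discussion of projective generators, endomorphism rings or adjoints.

\section{\'Etale groupoids}
Throughout, $\Bbbk$ is a commutative ring with unit and carries the discrete topology. Our conventions agree with those of~\cite{St14}.

\subsection{Ample groupoids}
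Let $\G$ be a topological groupoid with arrow space $\G\skel 1$ and unit space $X=\G\skel 0\subseteq\G\skel 1$. The domain and range maps are written $\dom$ and $\ran$, and $gh$ is defined when $\dom(g)=\ran(h)$. One calls $\G$ \emph{\'etale} if $\dom$ is a local homeomorphism, and \emph{ample} if in addition $X$ is Hausdorff and the set $\K$ of its compact open subsets is a basis. In that case the members of $\K$ are clopen, and $\K$ is closed under finite unions and differences. No separation axiom is imposed on $\G\skel 1$.

For $\G$ ample, $\Bis_c(\G)$ denotes the set of compact open $U\subseteq\G\skel 1$ on which $\dom$ and $\ran$ are injective. It contains $\K$, is closed under setwise products and is a basis for $\G\skel 1$; see~\cite{Paterson}. Each $U\in\Bis_c(\G)$ is mapped by $\dom$ homeomorphically onto $\dom(U)\in\K$.

\subsection{$\G$-sheaves}
A \emph{sheaf} on $X$ is a local homeomorphism $p\colon E\to X$, and its \emph{stalks} are the fibers $E_x$. Sections are always understood to be continuous, and $E(V)$ is the set of sections over an open set $V$. Every point of $E$ lies on such a section, the image of such a section is open, and the set on which two of them agree is open. A \emph{sheaf of $\Bbbk$-modules} has a $\Bbbk$-module structure on each stalk for which zero, addition and scalar multiplication are continuous.

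A \emph{$\G$-sheaf} is a sheaf $E$ with maps $E_{\ran(g)}\to E_{\dom(g)}$, $e\mapsto eg$, jointly continuous in $e$ and $g$, such that units act trivially and $(eg)h=e(gh)$. If $E$ is also a sheaf of $\Bbbk$-modules and these maps are linear, then $E$ is a \emph{$\G$-sheaf of $\Bbbk$-modules}. These are the objects of a category $\mathcal B_\Bbbk\G$, whose morphisms are the continuous equivariant maps over $X$ that are linear on stalks.

We take from sheaf theory the sheaf associated to a presheaf~\cite[II.1--II.2]{Godement}: if $\mathcal F$ is a presheaf of $\Bbbk$-modules on any space, then $\coprod_x\varinjlim_{V\ni x}\mathcal F(V)$ is a sheaf of $\Bbbk$-modules in which each element of $\mathcal F(V)$ determines a section over $V$. Since free modules and quotients commute with direct limits, there are the following two standard instances. Here $\Bbbk[S]$ is the free $\Bbbk$-module on a set $S$.
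\begin{itemize}
\item For a sheaf $Y$, the presheaf $V\mapsto\Bbbk[Y(V)]$ gives the \emph{free sheaf} $\Bbbk[Y]$, with stalks $\Bbbk[Y_x]$.
\item For a sheaf of $\Bbbk$-modules $E$ and an open set $F\subseteq E$ meeting each stalk in a submodule, the presheaf $V\mapsto E(V)/F(V)$ gives the \emph{quotient sheaf} $E/F$, with stalks $E_x/F_x$.
\end{itemize}
The canonical maps $Y\to\Bbbk[Y]$ and $E\to E/F$ send sections to sections, and so are continuous.

\begin{Lemma}\label{l:action}
If $Y$ is a $\G$-sheaf, then $\Bbbk[Y]\in\mathcal B_\Bbbk\G$. If $E\in\mathcal B_\Bbbk\G$ and $F$ as above is $\G$-invariant, then $E/F\in\mathcal B_\Bbbk\G$. In both cases the canonical map is equivariant.
\end{Lemma}
\begin{proof}
Write $q\colon Z\to Q$ for either canonical map. The action on $Z$ induces a linear action on the stalks of $Q$ making $q$ equivariant, and only its continuity is in question. The image of $q$ spans each stalk, so every point of $Q$ lies on a section $t=\sum_{i=1}^n c_i(q\circ s_i)$ with $c_i\in\Bbbk$ and $s_i\in Z(V)$. For $e$ in the open set $t(V)$ we have $eg=\sum_i c_i\,q\bigl(s_i(\ran(g))g\bigr)$, which is continuous in $(e,g)$.
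\end{proof}

\subsection{Groupoid algebras}
For $\G$ ample, the algebra $\Bbbk\G$ of~\cite{St10} is the linear span of the characteristic functions $\chi_U\colon\G\skel 1\to\Bbbk$, $U\in\Bis_c(\G)$, under the convolution product
\[(f_1f_2)(g)=\sum_{g_1g_2=g}f_1(g_1)f_2(g_2).\]
Thus $\chi_U\chi_V=\chi_{UV}$, and an element of $\Bbbk\G$ is nonzero at only finitely many points of each fiber of $\dom$. A right module $M$ is \emph{unitary} if $M\cdot\Bbbk\G=M$, and $\modu\Bbbk\G$ is the category of such modules.

\section{The equivalence theorem}
From now on $\G$ is ample. For $E\in\mathcal B_\Bbbk\G$, let $\Gamma_c(E)$ consist of the sections $s\colon X\to E$ of compact support, that is, those vanishing outside some member of $\K$. For $f\in\Bbbk\G$ put
\[(sf)(x)=\sum_{\dom(g)=x}f(g)\,s(\ran(g))g.\]
This is $\Bbbk$-bilinear in $s$ and $f$, and for $U\in\Bis_c(\G)$ it reads
\begin{equation}\label{e:bis}
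(s\chi_U)(\dom(g))=s(\ran(g))g\quad(g\in U),\qquad s\chi_U=0\ \text{outside}\ \dom(U).
\end{equation}
As $\dom(U)$ is compact and clopen, $s\chi_U\in\Gamma_c(E)$. Formula~\eqref{e:bis} also gives $(s\chi_U)\chi_V=s\chi_{UV}$, and shows that for $W\in\K$ the section $s\chi_W$ equals $s$ on $W$ and $0$ elsewhere. Hence $\Gamma_c(E)$ is a unitary $\Bbbk\G$-module, and $\Gamma_c(\varphi)(s)=\varphi\circ s$ makes $\Gamma_c$ a functor $\mathcal B_\Bbbk\G\to\modu\Bbbk\G$.

\begin{Lemma}\label{l:eval}
Every element of $E_x$ is $s(x)$ for some $s\in\Gamma_c(E)$. Moreover, $s(x)=0$ if and only if $s\chi_W=0$ for some $W\in\K$ containing $x$.
\end{Lemma}
\begin{proof}
Restrict a section through the given element to a neighborhood of $x$ belonging to $\K$, and extend it by zero. The second assertion holds because the set where $s$ vanishes is open.
\end{proof}

\begin{Prop}\label{p:ff}
The functor $\Gamma_c$ is fully faithful.
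\end{Prop}
\begin{proof}
Let $\alpha\colon\Gamma_c(E)\to\Gamma_c(E')$ be a homomorphism. The equation $\Gamma_c(\varphi)=\alpha$ means that
\[\varphi(s(x))=\alpha(s)(x)\qquad(s\in\Gamma_c(E),\ x\in X).\]
Since $s\chi_W=0$ implies $\alpha(s)\chi_W=0$, Lemma~\ref{l:eval} shows that exactly one map $\varphi\colon E\to E'$ satisfies this, and that it is additive on stalks. It is continuous because it equals $\alpha(s)\circ p$ on the open set $s(X)$. Finally, let $c\in\Bbbk$, $g\in U\in\Bis_c(\G)$ and $e=s(\ran(g))$. Evaluating $\alpha(s(c\chi_U))=\alpha(s)(c\chi_U)$ at $\dom(g)$ gives $\varphi(c\,eg)=c\,\varphi(e)g$. So $\varphi$ is equivariant (take $c=1$) and linear (take $g$ a unit).
\end{proof}

Next comes the patching lemma. For a $\Bbbk\G$-submodule $N$ of $\Gamma_c(E)$, put $N(x)=\{t(x)\mid t\in N\}$. This is a $\Bbbk$-submodule of $E_x$, because $c\,t(x)=(t(c\chi_W))(x)$ when $x\in W\in\K$.

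\begin{Lemma}\label{l:patch}
If $s\in\Gamma_c(E)$ and $s(x)\in N(x)$ for all $x\in X$, then $s\in N$. In particular, if $N(x)=E_x$ for all $x$, then $N=\Gamma_c(E)$.
\end{Lemma}
\begin{proof}
Each point has a neighborhood in $\K$ on which $s$ agrees with an element of $N$. Cover the support of $s$ by finitely many of these, say $W_1,\dots,W_n$, with $s$ equal to $t_i\in N$ on $W_i$. Replacing $W_i$ by $W_i\setminus\bigcup_{j<i}W_j$ makes them disjoint, and then $s=\sum_i t_i\chi_{W_i}\in N$.
\end{proof}

\begin{Prop}\label{p:es}
Every unitary $\Bbbk\G$-module is isomorphic to $\Gamma_c(E)$ for some $E\in\mathcal B_\Bbbk\G$.
\end{Prop}
\begin{proof}
A unitary module $M$ is a quotient of $\bigoplus_{m\in M}\Bbbk\G$, via $(f_m)\mapsto\sum_m mf_m$. So it is enough to treat direct sums of copies of $\Bbbk\G$ and quotients of modules of the form $\Gamma_c(E)$.

\emph{Direct sums.} Let $I$ be a discrete set. Then $Y=I\times\G\skel 1$ is a $\G$-sheaf, with $p(i,h)=\dom(h)$ and $(i,h)g=(i,hg)$. Regard $f\in\bigoplus_I\Bbbk\G$ as a function on $Y$, and record its values one stalk at a time:
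\[\widehat f(x)=\sum_{y\in Y_x}f(y)\,y\in\Bbbk[Y_x].\]
The map $f\mapsto\widehat f$ is $\Bbbk$-linear and injective. It takes the spanning element $\chi_{\{i\}\times U}$, where $U\in\Bis_c(\G)$, to the map $s_{i,U}$ given by
\[s_{i,U}(\dom(h))=(i,h)\quad(h\in U),\qquad s_{i,U}=0\ \text{outside}\ \dom(U).\]
This belongs to $\Gamma_c(\Bbbk[Y])$ since $\dom(U)$ is compact and clopen, and $s_{i,U}\chi_V=s_{i,UV}$ by~\eqref{e:bis}. Thus $f\mapsto\widehat f$ embeds the $\Bbbk\G$-module $\bigoplus_I\Bbbk\G$ in $\Gamma_c(\Bbbk[Y])$. Every basis vector $(i,h)$ is a value of some $s_{i,U}$, so the embedding is onto by Lemma~\ref{l:patch}.

\emph{Quotients.} Let $N$ be a submodule of $\Gamma_c(E)$. The set $F=\bigcup_{t\in N}t(X)$ is open in $E$, meets $E_x$ in $N(x)$, and is $\G$-invariant by~\eqref{e:bis}. Consider the homomorphism $\Gamma_c(E)\to\Gamma_c(E/F)$ induced by the canonical map. Its kernel consists of the $s$ with $s(x)\in N(x)$ for all $x$, and so is $N$ by Lemma~\ref{l:patch}. The sections in its image pass through every point of $E/F$ by Lemma~\ref{l:eval}, so it is onto, again by Lemma~\ref{l:patch}. Therefore $\Gamma_c(E)/N\cong\Gamma_c(E/F)$.
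\end{proof}

Propositions~\ref{p:ff} and~\ref{p:es} already say that $\Gamma_c$ is an equivalence. To state the theorem in the precise form given in~\cite{St14}, we recall the recipe for $\Sh$. For $M\in\modu\Bbbk\G$ and $x\in X$, let $M_x$ be the quotient of $M$ by the subgroup of all $m$ such that $m\chi_W=0$ for some $W\in\K$ containing $x$; in other words, $M_x=\varinjlim_{W\ni x}M\chi_W$. Write $[m]_x$ for the class of $m$. The set $\Sh(M)=\coprod_xM_x$ is given the basic open sets $\{[m]_x\mid x\in W\}$, for $m\in M$ and $W\in\K$, and one puts
\begin{gather*}
c[m]_x=[m(c\chi_W)]_x,\qquad [m]_{\ran(g)}g=[m\chi_U]_{\dom(g)},\\
\Sh(\alpha)([m]_x)=[\alpha(m)]_x,
\end{gather*}
where $c\in\Bbbk$, $x\in W\in\K$, $g\in U\in\Bis_c(\G)$ and $\alpha$ is a homomorphism. That the recipe makes sense is part of the conclusion below.

\begin{Thm}[Steinberg]\label{t:main}
For every ample groupoid $\G$ and every commutative ring with unit $\Bbbk$, the functor $\Gamma_c\colon\mathcal B_\Bbbk\G\to\modu\Bbbk\G$ is an equivalence of categories. Furthermore, $\Sh$ is a well-defined functor in the opposite direction, and the formulas
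\[\eta_M(m)(x)=[m]_x,\qquad\varepsilon_E([s]_x)=s(x)\]
define natural isomorphisms $\eta\colon 1\to\Gamma_c\circ\Sh$ and $\varepsilon\colon{\Sh}\circ\Gamma_c\to 1$.
\end{Thm}
\begin{proof}
Only the second sentence remains to be proved. The definitions of $\Sh$ and $\eta$ involve nothing but the module structure. By Propositions~\ref{p:es} and~\ref{p:ff}, we may therefore assume that each module has the form $M=\Gamma_c(E)$ and each homomorphism the form $\Gamma_c(\varphi)$.

By Lemma~\ref{l:eval}, $\varepsilon_E\colon\Sh(M)\to E$ is a bijection, additive on stalks. By~\eqref{e:bis}, it turns the prescribed scalar multiplication and action into those of $E$. It takes the prescribed basic sets to the open sets $s(W)$, which form a basis for $E$: if $s(x)$ lies in an open set $O$, choose $W\in\K$ with $x\in W\subseteq s^{-1}(O)$. Hence $\Sh(M)$ is an object of $\mathcal B_\Bbbk\G$ and $\varepsilon_E$ is an isomorphism. Since $\varepsilon_E\circ\eta_M(s)=s$, we have $\eta_M=\Gamma_c(\varepsilon_E^{-1})$, which is an isomorphism too. For $\varphi\colon E\to E'$ we have $\Sh(\Gamma_c(\varphi))=\varepsilon_{E'}^{-1}\circ\varphi\circ\varepsilon_E$, so $\Sh$ takes homomorphisms to morphisms and $\varepsilon$ is natural. The functoriality of $\Sh$ and the naturality of $\eta$ are immediate from the formula for $\Sh(\alpha)$.
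\end{proof}

The consequences drawn in~\cite{St14} follow as they do there. Morita equivalent \'etale groupoids have equivalent categories of sheaves~\cite{Moerdijk}, and hence of sheaves of $\Bbbk$-modules. This gives the next result, which is due to Clark and Sims~\cite{CS} for Hausdorff groupoids and to Steinberg in general.

\begin{Cor}
If two ample groupoids are Morita equivalent, then their algebras over $\Bbbk$ have equivalent categories of unitary modules.
\end{Cor}

The two extreme cases of Theorem~\ref{t:main} are also worth recording. When $\G\skel 1=X$, it identifies sheaves of $\Bbbk$-modules on $X$ with unitary modules over the ring of compactly supported locally constant functions $X\to\Bbbk$. When $\G$ is discrete, it identifies unitary $\Bbbk\G$-modules with contravariant functors from $\G$ to $\Bbbk$-modules.

\end{document}
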